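# A short proof of the Manole–Ho rates for two-component Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manole and Ho proved uniform convergence rates for the maximum likelihood estimator, and matching minimax lower bounds, in two-component Gaussian mixtures with known weights and unequal variances. We give a short, self-contained proof that treats equal and unequal weights together. It rests on a hyperbolic sine factorization, which reduces the algebra to three Taylor coefficients. The proof also confirms their conjecture that the order governing the rate is six for every unequal pair of weights.

## 1. The theorem

Fix a known weight $p\in(0,1/2]$ and put $c=p/(1-p)\in(0,1]$. Let $\Theta\subset\mathbb R$ and $\Omega\subset(0,\infty)$ be compact, with $0\in\operatorname{int}\Theta$, and let $H=\Theta\times\Omega^2$. Write $f(x,\mu,v)$ for the $N(\mu,v)$ density. For $\eta=(\theta,v_1,v_2)$ let
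$$
g_\eta(x)=p\,f(x,-\theta,v_1)+(1-p)\,f(x,c\theta,v_2).
$$
Given an i.i.d. sample $Y_1,\dots,Y_n$ from $g_\eta$, let $\hat\eta_n$ be any measurable maximizer of the likelihood over $H$.

The losses are
$$
\psi_r(\eta,\eta')=\big(|\theta-\theta'|^r+|v_1-v_1'|^{r/2}+|v_2-v_2'|^{r/2}\big)^{1/r},
$$
$$
\varphi_r(\eta,\eta')=\min\big\{\psi_r(\eta,\eta'),\ \psi_r\big(\eta,(-\theta',v_2',v_1')\big)\big\}.
$$
Both satisfy the triangle inequality, because $\psi_r$ is a metric and the label swap is an isometric involution. Throughout, we set
$$
(r,d)=(6,\psi_6)\ \text{ if }p<\tfrac12,\qquad (r,d)=(4,\varphi_4)\ \text{ if }p=\tfrac12 .
$$

Manole and Ho [MH] state their rates in terms of an integer $\bar r(p)$, which they call $\bar r_{\rm asym}(p)$ for $p<1/2$ and $\bar r_{\rm sym}$ for $p=1/2$. It is the least order at which a certain polynomial system has no nontrivial real solution. We recall the system in Section 5.

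**Theorem.**

**(a)** For $n\ge2$,
$$
\sup_{\eta\in H}\mathbb E_\eta\, d(\hat\eta_n,\eta)\lesssim\Big(\frac{\log n}{n}\Big)^{1/(2r)}.
$$

**(b)** Let $v_0\in\operatorname{int}\Omega$, $\eta_0=(0,v_0,v_0)$ and $\kappa>0$. Put $H_n=\{\eta\in H: d(\eta,\eta_0)^r\le\kappa n^{-1/2}\}$. Then, with the infimum over all estimators,
$$
\inf_{\tilde\eta_n}\ \sup_{\eta\in H_n}\mathbb E_\eta\, d(\tilde\eta_n,\eta)\gtrsim n^{-1/(2r)}.
$$

**(c)** $\bar r(p)=r$ for every $p\in(0,1/2]$.

Implied constants depend only on $p,\Theta,\Omega$, and in (b) also on $v_0,\kappa$. By (c), parts (a) and (b) contain both main theorems of [MH], Theorems 2.1 and 2.4, in full.

### Previous results

Manole and Ho proved (a), and (b) for some $\kappa$, with $\bar r(p)$ in place of $r$. Their main step bounds the loss by the total variation distance. It uses two nested Taylor expansions and a case analysis of the relative speeds of parameter sequences, with four auxiliary lemmas. Equal and unequal weights are treated separately. The Hellinger rate of the estimator is imported from empirical process theory.

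They also showed that $\bar r(1/2)=4$ and that $\bar r(p)\ge6$ for $p<1/2$. They verified $\bar r(p)=6$ by Gröbner bases for $p=0.01,\dots,0.49$ and conjectured it for all $p<1/2$. Zhang and Zhang [ZZ, Section 5], who recently determined the analogous order for pointwise rates, list this conjecture as open.

Earlier, Kalai, Moitra and Valiant [KMV] proved that six moments determine a mixture of two Gaussians, by counting zeros under the heat flow; see also Lazard [L]. Hardt and Price [HP] obtained the optimal rate $n^{-1/12}$ for a moment estimator, with unknown weights bounded away from zero. Their analysis uses [KMV], two polynomials of degree nine, and three parameter regimes. It does not concern the maximum likelihood estimator or the faster rate for known equal weights.

### What is new

The contribution is the proof. Since the two mixtures being compared have the same weights, we can pair their components and write each difference of moment generating functions as an exponential times a hyperbolic sine. This has two effects.

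* After taking logarithms, moment matching reduces to a monotonicity argument about three coefficients (Section 2).
* The size of the difference factors out as a parameter $\lambda$, and the algebra remains valid at $\lambda=0$. One compactness argument then covers all pairs of parameters, at all separations (Section 3).

We also obtain the conjectured value of $\bar r(p)$. Once the polynomial system is recognized as a moment-matching condition, the bound $\bar r(p)\le 6$ could alternatively be deduced from [KMV]. We use no result from the papers above, no empirical process theorem, and no computer algebra.

The other devices are standard. Rescaling followed by compactness appears in [HP] and [MH]. Characteristic functions are used to bound total variation between mixtures in [DMPR]. Section 4 uses a one-step form of the likelihood ratio bracketing argument [WS, vdG] and Le Cam's two-point method [T], both written out in full.

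## 2. The factorization

Let $\mathcal Q$ be the space of real polynomials $at+bt^2$. The moment generating function of $g_\eta$ is $pe^{q_1}+(1-p)e^{q_2}$, where
$$
q_1=-\theta t+v_1t^2/2,\qquad q_2=c\theta t+v_2t^2/2. \tag{1}
$$
For arbitrary $q_1,q_2,q_1',q_2'\in\mathcal Q$, put
$$
D=p\,(e^{q_1}-e^{q_1'})+(1-p)(e^{q_2}-e^{q_2'}),
$$
$$
U=\frac{q_1-q_1'}2,\qquad W=\frac{q_2'-q_2}{2c},\qquad M=\frac{q_2+q_2'-q_1-q_1'}2 .
$$
Let $\sigma(z)=\sinh(z)/z$, an entire function with $\sigma(0)=1$. The identity $e^q-e^{q'}=2e^{(q+q')/2}\sinh\frac{q-q'}2$ and the relation $(1-p)c=p$ give
$$
D=2p\,e^{(q_1+q_1')/2}\,\big\{U\sigma(U)-e^{M}\,W\sigma(cW)\big\}. \tag{2}
$$
We therefore consider, for $\lambda\ge0$ and $u,w,m\in\mathcal Q$, the entire function of $t$
$$
\Phi=u\,\sigma(\lambda u)-e^{m}\,w\,\sigma(c\lambda w).
$$

**Lemma 1.** *If $(u,w)\ne(0,0)$ and $\Phi(t)=O(t^{r+1})$ as $t\to0$, then $u=w$, $m=0$ and $(1-c)\lambda=0$.*

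*Proof.* The factors $\sigma(\lambda u)$, $e^m$ and $\sigma(c\lambda w)$ are all $1+O(t)$. Hence $u$ and $w$ have the same lowest-order term, which is $xt$ or $xt^2$ with $x\neq0$. Put $A=\lambda^2x^2$ and $B=c^2A$, so that $(1-c)\lambda=0$ is equivalent to $A=B$. We divide the two terms of $\Phi$ by this lowest-order term and compare their logarithms, using
$$
\log\sigma(z)=\frac{z^2}6-\frac{z^4}{180}+O(z^6).
$$

If $u=w=xt^2$, we get $m=(A-B)t^4/6+O(t^{r-1})$. Since $\deg m\le2$, this gives $m=0$. It also gives $A=B$ when $r=6$. When $r=4$ we have $c=1$, so again $A=B$.

Otherwise $u=xt(1+at)$ and $w=xt(1+bt)$. We get $m=G_{a,A}-G_{b,B}+O(t^r)$, where
$$
G_{a,A}=\log(1+at)+\frac A6\,t^2(1+at)^2-\frac{A^2}{180}\,t^4(1+at)^4 .
$$
The coefficients of $t^3,t^4,t^5$ in $G_{a,A}$ are
$$
\frac{a^3+aA}{3},\qquad -\frac{a^4}4+\frac{a^2A}6-\frac{A^2}{180},\qquad \frac{9a^5-aA^2}{45}. \tag{3}
$$
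Since $\deg m\le2$, the first is unchanged when $(a,A)$ is replaced by $(b,B)$:
$$
a^3+aA=b^3+bB. \tag{4}
$$
If $A=B$, then $a=b$ because $a\mapsto a^3+aA$ is strictly increasing. Thus $u=w$ and $m=0$, as required.

Suppose instead that $A\ne B$. Then $A>B>0$ and $r=6$, so all three expressions in (3) are unchanged. By (4), $a$ and $b$ are both zero or have the same sign. If both are zero, the second expression gives $A^2=B^2$, which is false.

Otherwise we may assume $a,b>0$, since the first and third expressions are odd in $a$. Then (4) forces $a<b$, and hence $aA-bB=b^3-a^3>0$. Therefore $aA^2>bB^2$, and
$$
9a^5-aA^2<9b^5-bB^2 .
$$
This contradicts the equality of the third expressions. ∎

## 3. Total variation controls the loss

Fix a box $K=[-R,R]\times[1/R,R]^2$ containing $H$. Write $\mathrm{TV}(\eta,\eta')=\frac12\int|g_\eta-g_{\eta'}|$.

**Proposition 2.** *For all $\eta,\eta'\in K$, we have $d(\eta,\eta')^r\lesssim \mathrm{TV}(\eta,\eta')$.*

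*Proof.* We measure a finite list of polynomials $a_jt+b_jt^2$ in two ways:
$$
\|\cdots\|=\max_j\max(|a_j|,|b_j|),\qquad [\,\cdots]=\max_j\max(|a_j|,|b_j|^{1/2}).
$$
The substitution $t\mapsto\rho t$, with $\rho>0$, multiplies $[\,\cdots]$ by $\rho$.

Define $q_j,q_j'$ from $\eta,\eta'$ by (1). If $c=1$, swapping the labels of $\eta'$ exchanges $q_1'$ and $q_2'$ and changes neither $d$ nor $\mathrm{TV}$. In that case we may therefore assume $[q_1-q_1',\,q_2'-q_2]\le[q_2'-q_1,\,q_2-q_1']$, that is,
$$
[2U,2W]\le[M+W-U,\ M-W+U]. \tag{5}
$$
For every $c$ we have $d(\eta,\eta')\lesssim[U,W]$, so we may assume $(U,W)\ne(0,0)$.

*Rescaling.* Let $\rho=[U,W,M]$, so that $0<\rho\lesssim1$. Define $\lambda>0$ and $u,w,m\in\mathcal Q$ by
$$
U(t)=\lambda u(\rho t),\qquad W(t)=\lambda w(\rho t),\qquad M(t)=m(\rho t),\qquad \|u,w\|=1 .
$$
Then $[\lambda u,\lambda w,m]=1$, which means $\max(\lambda,\|m\|)=1$. In particular $\lambda\le1$ and $[U,W]\le\rho\sqrt\lambda$, so
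$$
d(\eta,\eta')^r\lesssim\lambda\rho^r . \tag{6}
$$
Identity (2) becomes
$$
D(t)=2p\,e^{(q_1(t)+q_1'(t))/2}\,\lambda\,\Phi(\rho t). \tag{7}
$$

*Compactness.* The point $(\lambda,u,w,m)$ lies in the compact set $S$ defined by
$$
\lambda\ge0,\qquad \|u,w\|=1,\qquad \max(\lambda,\|m\|)=1,
$$
together with, when $c=1$, inequality (5) for the triple $(\lambda u,\lambda w,m)$.

At no point of $S$ is $\Phi=O(t^{r+1})$. Indeed, Lemma 1 would give $m=0$, hence $\lambda=1$, hence $c=1$. It would also give $u=w$, so (5) would read $[2u,2w]\le0$, which is impossible.

By compactness there is a constant $\gamma>0$ such that, at every point of $S$, some $k\le r$ satisfies $|\Phi^{(k)}(0)|\ge\gamma$. By Taylor's formula, uniformly on $S$ and for $0<\delta\le1$,
$$
\sum_{j=0}^k(-1)^{k-j}\binom kj\Phi(ij\delta)=(i\delta)^k\big\{\Phi^{(k)}(0)+O(\delta)\big\}.
$$
Hence there is a constant $\delta_0\in(0,1]$ such that, everywhere on $S$,
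$$
\max_{0\le j\le r}|\Phi(ij\delta)|\gtrsim\delta^r\qquad(0<\delta\le\delta_0). \tag{8}
$$

*Conclusion.* For real $\xi$, the value $D(i\xi)$ is the difference of the two characteristic functions, so $|D(i\xi)|\le2\,\mathrm{TV}(\eta,\eta')$. Since $\rho\lesssim1$, we can fix a constant $\varepsilon>0$ such that always $\varepsilon\rho\le\delta_0$. At $t=ij\varepsilon$ with $0\le j\le r$, the exponential in (7) has modulus at least $e^{-Rr^2\varepsilon^2/2}$. Thus (7), (8) and (6) give
$$
\mathrm{TV}(\eta,\eta')\gtrsim\lambda\max_{0\le j\le r}|\Phi(ij\varepsilon\rho)|\gtrsim\lambda\rho^r\gtrsim d(\eta,\eta')^r. \qquad ∎
$$

## 4. Proof of (a) and (b)

Let $s_\eta=\sqrt{g_\eta}$ and $h(\eta,\eta')=\|s_\eta-s_{\eta'}\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\mathbb R)$. Then $\int s_\eta s_{\eta'}=1-h^2/2$, and $\mathrm{TV}\le h$ by Cauchy–Schwarz.

Both parts use one smoothness fact: there is a function $L\in L^2(\mathbb R)$ such that
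$$
|\partial_\eta^\alpha s_\eta(x)|\le L(x)\qquad(\eta\in K,\ |\alpha|\le3). \tag{9}
$$
Indeed, each parameter derivative of a Gaussian component is that component times a polynomial in $x$ whose coefficients are bounded on $K$. So the ratios $\partial^\beta g_\eta/g_\eta$ grow at most polynomially in $x$, uniformly on $K$. The same holds for $\partial^\alpha s_\eta/s_\eta$, which is a polynomial in these ratios. Since $s_\eta(x)\lesssim e^{-x^2/(8R)}$, (9) follows.

**Proof of (a).** Fix the true parameter $\eta\in H$. Let $N\subset K$ be a grid of $O(n^3)$ points such that every point of $K$ is within $\ell^1$-distance $1/n$ of $N$. For $\zeta\in N$ put
$$
Z_\zeta=e^{n h(\zeta,\eta)^2/2}\prod_{i=1}^n\frac{s_\zeta(Y_i)+L(Y_i)/n}{s_\eta(Y_i)} .
$$
The factors in the product are independent, and each has mean
$$
\int(s_\zeta+L/n)\,s_\eta\le1-\tfrac12h(\zeta,\eta)^2+\|L\|_2/n .
$$
Since $1+y\le e^y$, we get $\mathbb E_\eta Z_\zeta\le e^{\|L\|_2}$.

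If $\zeta\in N$ is within $1/n$ of $\hat\eta_n$, then $|s_{\hat\eta_n}-s_\zeta|\le L/n$ by (9). As $\hat\eta_n$ maximizes the likelihood, the product in $Z_\zeta$ is then at least $1$. Therefore
$$
h(\hat\eta_n,\eta)^2\le2h(\zeta,\eta)^2+\frac{2\|L\|_2^2}{n^2}\le\frac4n\log\sum_{\zeta'\in N}Z_{\zeta'}+\frac{2\|L\|_2^2}{n^2}.
$$
By Jensen's inequality, the logarithm has expectation at most $\log|N|+\|L\|_2$. So $\mathbb E_\eta h(\hat\eta_n,\eta)^2\lesssim(\log n)/n$, uniformly in $\eta$. Proposition 2 gives $d\lesssim h^{1/r}$, and Jensen's inequality again yields (a). ∎

**Proof of (b).** For small $|\tau|$, let $\eta_\tau=(0,\,v_0+\tau,\,v_0-c\tau)\in H$. Since $p=(1-p)c$, the derivative of $g_{\eta_\tau}(x)$ at $\tau=0$ vanishes, and so does that of $s_{\eta_\tau}(x)$. By (9) and Taylor's formula,
$$
s_{\eta_\tau}=s_{\eta_0}+\tau^2J+O(|\tau|^3L),
$$
where $J$ does not depend on $\tau$ and $|J|\lesssim L$. Hence, for small $\tau>0$,
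$$
h(\eta_\tau,\eta_{-\tau})\lesssim\tau^3,\qquad h(\eta_\tau,\eta_0)\lesssim\tau^2 .
$$
Take $(\eta,\eta')=(\eta_\tau,\eta_{-\tau})$ if $p<1/2$, and $(\eta,\eta')=(\eta_\tau,\eta_0)$ if $p=1/2$. In both cases
$$
h(\eta,\eta')^2\lesssim\tau^r,\qquad d(\eta,\eta')\ge\sqrt\tau,\qquad d(\eta_{\pm\tau},\eta_0)^r\le2\tau^{r/2}.
$$
Set $\tau=\tau_0n^{-1/r}$, with the constant $\tau_0>0$ so small that $\eta,\eta'\in H_n$ and $nh(\eta,\eta')^2\le1/4$ for all $n$.

The joint densities $P,P'$ of the sample under $\eta,\eta'$ satisfy
$$
\|\sqrt P-\sqrt{P'}\|_2^2=2-2(1-h^2/2)^n\le nh^2\le\tfrac14 .
$$
Their total variation distance is thus at most $1/2$, so $\int\min(P,P')\ge1/2$. For any estimator $\tilde\eta_n$, the triangle inequality now gives
$$
\mathbb E_\eta d(\tilde\eta_n,\eta)+\mathbb E_{\eta'}d(\tilde\eta_n,\eta')\ge d(\eta,\eta')\int\min(P,P')\ge\tfrac12\sqrt{\tau_0}\;n^{-1/(2r)}. \qquad ∎
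$$

## 5. Proof of (c)

The system of order $k$ in [MH] has real unknowns $x_1,x_2,y_1,y_2,y_3$. Its equations, for $\ell=1,\dots,k$, are
$$
(1-p)\sum\frac{(-cx_1)^{\alpha_1}\,y_2^{\alpha_2}\,((1+c)x_2)^{\beta_1}\,y_3^{\beta_2}}{2^{\alpha_2+\beta_2}\,\alpha_1!\,\alpha_2!\,\beta_1!\,\beta_2!}
+p\sum\frac{x_1^{\alpha_1}y_1^{\alpha_2}}{2^{\alpha_2}\,\alpha_1!\,\alpha_2!}=0. \tag{10}
$$
The first sum runs over nonnegative integers with $\alpha_1+2\alpha_2+\beta_1+2\beta_2=\ell$ and $\alpha_1+\alpha_2\ge1$. The second runs over $\alpha_1+2\alpha_2=\ell$. (The further restriction in [MH], that the indices sum to at most $k$, is automatic.) When $p=1/2$, the system also includes the inequality
$$
|x_1|^k+|y_1|^{k/2}+|y_2|^{k/2}\le|2x_2-x_1|^k+|y_3-y_1|^{k/2}+|y_2+y_3|^{k/2}. \tag{11}
$$
A solution is *nontrivial* if $(x_1,y_1,y_2)\ne0$. The order $\bar r(p)$ is the least $k\geq 1$ for which there is no nontrivial solution.

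The left side of (10) is the coefficient of $t^\ell$ in $D$ for
$$
q_1'=0,\quad q_1=x_1t+\tfrac12y_1t^2,\quad q_2'=(1+c)x_2t+\tfrac12y_3t^2,\quad q_2=q_2'-cx_1t+\tfrac12y_2t^2 .
$$
So the equations say that $D=O(t^{k+1})$, and nontriviality says that $(U,W)\ne(0,0)$.

Suppose there is a nontrivial solution for $k=r$. By (2) and Lemma 1 with $\lambda=1$, we have $c=1$, $U=W$ and $M=0$. Hence $q_1=q_2'$ and $q_2=q_1'$, which means $x_1=2x_2$ and $y_1=y_3=-y_2$. The right side of (11) is then zero and the left side is positive, a contradiction.

For $k<r$, the pairs used in the proof of (b) supply nontrivial solutions. (Solutions with $x_1=x_2=0$ are also used in [MH] to show $\bar r(p)\ge6$.) Take $x_1=x_2=0$, $y_1=2$ and $y_2=-2c$.

* If $p<1/2$, take $y_3=1+c$. The function $F(z)=pe^z+(1-p)e^{-cz}$ has $F'(0)=0$, so $D=e^{t^2/2}\{F(t^2/2)-F(-t^2/2)\}=O(t^6)$.
* If $p=1/2$, take $y_3=0$. Then $D=\cosh(t^2)-1=O(t^4)$, and (11) holds with equality.

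Thus $\bar r(p)=r$. ∎

## References

[DMPR] S. Davies, A. Mazumdar, S. Pal and C. Rashtchian. Lower bounds on the total variation distance between mixtures of two Gaussians. *Algorithmic Learning Theory*, 2022. arXiv:2109.01064.

[HP] M. Hardt and E. Price. Tight bounds for learning a mixture of two Gaussians. *STOC*, 2015. arXiv:1404.4997.

[KMV] A. T. Kalai, A. Moitra and G. Valiant. Efficiently learning mixtures of two Gaussians. *STOC*, 2010.

[L] D. Lazard. Injectivity of real rational mappings: the case of a mixture of two Gaussian laws. *Mathematics and Computers in Simulation* 67, 2004.

[MH] T. Manole and N. Ho. Uniform convergence rates for maximum likelihood estimation under two-component Gaussian mixture models. arXiv:2006.00704, 2020.

[T] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[vdG] S. van de Geer. *Empirical Processes in M-Estimation*. Cambridge University Press, 2000.

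[WS] W. H. Wong and X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Annals of Statistics* 23, 1995.

[ZZ] Y. Zhang and Q. Zhang. Solving the Ho–Nguyen conjecture for Gaussian mixtures: applications to mixtures of experts. arXiv:2610.27265, 2026.
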